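\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf Sharp convergence rates for the doubly nonlinear equation $u_t=\Delta_pu^m$ on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact exponent of convergence, in uniform relative error, of the non-negative solutions of the Dirichlet problem for $u_t=\Delta_pu^m$ to a solution in separate variables. The result covers all $p>1$ and $m(p-1)\ge1$. The exponent $\gamma$ is given by the second eigenvalue of a linearized $p$-Laplacian. For $m(p-1)>1$ it improves the known rate $t^{-1}$, and for $m(p-1)=1$ it answers a question of Stan and V\'azquez. If $p\ge2$, the error is $O(t^{-\gamma})$ and $O(e^{-\gamma t})$ respectively. If $p<2$, these bounds hold with every smaller exponent, and we show that they can fail with $\gamma$ itself.
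\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the speed at which solutions of the doubly nonlinear equation (DNLE) approach a solution in separate variables. The problem is
\begin{equation}\label{DNLE}
\left\{\begin{array}{ll}
u_t=\Delta_pu^m&\text{in }(0,\infty)\times\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega,\\
u=0&\text{on }(0,\infty)\times\partial\Omega,
\end{array}\right.
\end{equation}
with $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$. We always assume that $\Omega\subset\R^N$ is a bounded connected domain of class $C^{2,\alpha}$, that $p>1$ and $m(p-1)\ge1$, and that $u_0\in L^1(\Omega)$ is non-negative and not identically zero.

In the \emph{degenerate case} $m(p-1)>1$, put $\mu=1/(m(p-1)-1)$. Stan and V\'azquez \cite{SV} proved that $t^\mu u$ tends to a profile $f$ with relative error $O(t^{-1})$. This extends a theorem of Aronson and Peletier \cite{AP} for the porous medium equation, $p=2$. For that equation, in smooth domains, Jin, Ros-Oton and Xiong \cite{JRX} showed that a suitable shift of time produces a faster rate, related to the second eigenvalue of the linearized operator. Their estimate holds in a H\"older norm and rests on Schauder theory. We know of no such result for $p\ne2$.

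In the \emph{quasilinear case} $m(p-1)=1$, the DNLE is Trudinger's equation. Let $\lambda_1$ be the first eigenvalue of the $p$-Laplacian. Building on Manfredi and Vespri \cite{MV}, the paper \cite{SV} shows that $e^{\lambda_1t}u$ converges in relative error, and leaves the rate as an open problem for $p\neq2$. Hynd and Lindgren \cite{HL} later proved convergence in integral norms for signed solutions in arbitrary bounded domains, also without a rate.

The obstacle for $p\ne2$ is that the linearized operator is degenerate or singular on the critical set of the profile. Little is known about the shape of this set. Near it the gradient of a perturbation is not small compared with the gradient of the profile, and Schauder theory does not apply.

\medskip
\noindent\textbf{Presentation of the main results.}
Let $q=1/m$. Put $\lambda=\mu$ in the degenerate case and $\lambda=\lambda_1$ in the quasilinear case. The function $V=f^m$ solves
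\begin{equation}\label{V}
-\Delta_pV=\lambda V^q,\quad V>0\quad\text{in }\Omega,\qquad V=0\quad\text{on }\partial\Omega .
\end{equation}
Write $a(\xi)=|\xi|^{p-2}\xi$ and
\[
A=Da(\nabla V)=|\nabla V|^{p-2}\Big(I+(p-2)\frac{\nabla V\otimes\nabla V}{|\nabla V|^2}\Big),
\qquad Q(\zeta)=\int_\Omega A\nabla\zeta\cdot\nabla\zeta\,dx .
\]
With $\cD=\{\zeta\in W^{1,p}_0(\Omega):Q(\zeta)<\infty\}$, we define
\begin{equation}\label{gamma}
\Lambda_2=\inf\Big\{Q(\zeta):\zeta\in\cD,\ \int_\Omega V^{q-1}\zeta^2=1,\ \int_\Omega V^q\zeta=0\Big\},
\qquad \gamma=m\Lambda_2-\lambda .
\end{equation}
The number $\gamma$ depends only on $m$, $p$ and $\Omega$. The constants in the next two theorems depend also on $u_0$.

\medskip
\noindent\textbf{I. The degenerate case.}

\begin{theorem}\label{T1}\textbf{(Sharp rate for $m(p-1)>1$)}
We have $\gamma>1$. For each solution $u$ of \eqref{DNLE} there is a unique $s_*\ge0$ such that $U(t,x)=(t+s_*)^{-\mu}f(x)$ satisfies
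\begin{equation}\label{rate1}
\Big\|\frac{u(t,\cdot)}{U(t,\cdot)}-1\Big\|_{L^\infty(\Omega)}=O(t^{-\gamma'})\quad\text{as }t\to\infty,\ \text{for every }\gamma'<\gamma .
\end{equation}
If $p\ge2$, or if $N=1$, then \eqref{rate1} also holds with $\gamma'=\gamma$. For all $m$, $p$ and $\Omega$ there are data for which the left-hand side equals $t^{-\gamma+o(1)}$.
\end{theorem}

In particular $u=t^{-\mu}f\,(1-\mu s_*t^{-1}+o(t^{-1}))$ uniformly in $\Omega$. The error of order $t^{-1}$ in \cite{SV} therefore comes entirely from the choice of the time origin.

\medskip
\noindent\textbf{II. The quasilinear case.}

\begin{theorem}\label{T2}\textbf{(Sharp rate for $m(p-1)=1$)}
We have $\gamma>0$. For each solution $u$ of \eqref{DNLE} there is a unique $c_*>0$ such that $U(t,x)=c_*e^{-\lambda_1t}f(x)$ satisfies
\begin{equation}\label{rate2}
\Big\|\frac{u(t,\cdot)}{U(t,\cdot)}-1\Big\|_{L^\infty(\Omega)}=O(e^{-\gamma't})\quad\text{as }t\to\infty,\ \text{for every }\gamma'<\gamma .
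\end{equation}
If $p\ge2$, or if $N=1$, then \eqref{rate2} also holds with $\gamma'=\gamma$. For all $p$ and $\Omega$ there are data for which the left-hand side equals $e^{-(\gamma+o(1))t}$.
\end{theorem}

\noindent\textbf{Remarks.} (i) We assume neither convexity of $\Omega$ nor any property of the critical set of $f$.

\noindent(ii) On an interval the exponent is explicit: $\gamma=m(p+1)\lambda$.

\medskip
\noindent\textbf{III. Failure of the endpoint for $p<2$.}
One would expect $\gamma'=\gamma$ to be admissible for every $p>1$. This is false.

\begin{theorem}\label{T3}\textbf{(A correction to the linear rate)}
Let $p=3/2$, $m\ge2$, $N\ge2$ and $\Omega=\{R<|x|<R+1\}$ with $R$ large enough. There are $\beta>0$ and a solution $u$ of \eqref{DNLE} such that, with $U$ as above,
\[
\Big\|\frac{u(t,\cdot)}{U(t,\cdot)}-1\Big\|_{L^\infty(\Omega)}=
\begin{cases}(\log t)^{\beta+o(1)}\,t^{-\gamma}&\text{if }m>2,\\
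t^{\beta+o(1)}\,e^{-\gamma t}&\text{if }m=2.\end{cases}
\]
\end{theorem}

Both cases are treated together. Section \ref{S2} studies the linearized operator. Section \ref{S3} proves a linear $L^2$--$L^\infty$ bound for the relative error and justifies the linearization by energy estimates alone. Theorems \ref{T1} and \ref{T2} follow in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

Several tools come from earlier work. Sobolev spaces with weight $|\nabla V|^{p-2}$ were developed by Tak\'a\v c \cite{Ta} and by Damascelli and Sciunzi \cite{DS}. Versions of Lemma \ref{spec} appear there and in Brasco and Lindgren \cite{BL}. For convex domains and $q=p-1\ge1$, Chen and Hauer \cite{CH} give a quantitative spectral gap and compute it on an interval. Combining an entropy, projections on the low modes and a smoothing effect is the scheme of Bonforte and Figalli \cite{BF} for fast diffusion. Compactness arguments that keep the perturbation inside the weight were used by Figalli and Zhang \cite{FZ} for the Sobolev inequality.

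\section{The stationary problem and its linearization}\label{S2}

\subsection{Preliminaries}

We use the following known facts.

\begin{itemize}
\item[(F1)] The solution of \eqref{V} is unique in the degenerate case \cite{SV}, and unique up to a factor, which we fix, in the quasilinear case \cite{An,Lin}. It belongs to $C^{1,\alpha_0}(\overline\Omega)$ for some $\alpha_0>0$ \cite{Lie}, and $\nabla V\ne0$ on $\partial\Omega$ \cite{Va}. Hence $V$ is comparable to the distance to $\partial\Omega$.

\item[(F2)] The compact set $Z=\{\nabla V=0\}\subset\Omega$ has measure zero, and $|\nabla V|^{-r}\in L^1(\Omega)$ for $r<p-1$ \cite{DS}. This is an estimate near $Z$, where $\lambda V^q$ is a smooth positive function of $V$; it is elementary if $N=1$. In particular $|\nabla V|^{2-p}\in L^1(\Omega)$.

\item[(F3)] Problem \eqref{DNLE} has a unique weak solution. It belongs to $C([0,\infty);L^1)$, is bounded for positive times, and $u^m\in L^p_{loc}((0,\infty);W^{1,p}_0)$. The comparison principle holds. So does the chain rule in time for the test functions $(u^m-g)_\pm$, with $g\in W_0^{1,p}\cap L^\infty$, and likewise after rescaling. See \cite{AL,Ot,MV}.

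\item[(F4)] For large $t$ the quotient $u(t)/f$ lies between two positive constants, and $\sup_\Omega(u/f)/\inf_\Omega(u/f)\to1$ as $t\to\infty$. In the degenerate case $u\le t^{-\mu}f$. See \cite[Theorems 1.1, 1.2 and 2.1]{SV}.
\end{itemize}

\noindent{\sc Notations.} We put $d\nu=V^{q+1}dx$ and write $\|\cdot\|$ for the norm of $L^2(\nu)$. The symbol $\asymp$ means that the ratio lies between two positive constants. For $\xi\ne0$ and $\eta$ in $\R^N$, let
\[
\cE=(|\xi|+|\eta|)^{p-2}|\eta|^2,\qquad B=\int_0^1Da(\xi+s\eta)\,ds,
\]
\[
F=a(\xi+\eta)-a(\xi)=B\eta,\qquad \cR=F-Da(\xi)\eta .
\]
Given a function $z$, these quantities are evaluated at $(\xi,\eta)=(\nabla V,\nabla z)$, and $E(z)=\int_\Omega\cE\,dx$. The elementary inequalities \eqref{A1}--\eqref{A6} relating them are proved in the Appendix.

\subsection{Two weighted inequalities}

Let $z\in W^{1,p}_0(\Omega)$ with $h=z/V$ bounded. Testing \eqref{V} with $z^2/V$ and with $z^2$ gives
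\begin{align}
\int_\Omega(|\nabla V|^p+\lambda V^{q+1})h^2&=2\int_\Omega h\,a(\nabla V)\cdot\nabla z,\label{I1}\\
\lambda\int_\Omega V^qz^2&=2\int_\Omega z\,a(\nabla V)\cdot\nabla z.\label{I2}
\end{align}
By (F1), $|\nabla V|^p+\lambda V^{q+1}\ge c>0$. By H\"older's inequality,
\begin{equation}\label{I3}
\|h\|^2\le\Big(\int_\Omega V^qz^2\Big)^{\frac{q+1}{q+2}}\Big(\int_\Omega h^2\Big)^{\frac1{q+2}} .
\end{equation}

\begin{lemma}\label{FK}\textbf{(Hardy and Faber--Krahn inequalities)}
There are $C,\kappa>0$ such that, if $z=Vh\in W^{1,p}_0(\Omega)$ and $|h|\le1$, then
\[
\int_\Omega h^2\,dx\le CE(z),\qquad \|h\|^2\le C\,\nu(\{z\ne0\})^\kappa\,E(z).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{I1} and \eqref{A4}. Using \eqref{A4} once more, we get $\int|z||\nabla V|^{p-1}|\nabla z|\le CE(z)$.

Let $\Omega_z=\{z\ne0\}$ and $0<\rho,\delta\le1$. Since $\nabla V$ is H\"older continuous, there is a Lipschitz function $0\le\chi\le1$ which vanishes where $|\nabla V|\le\rho$, equals $1$ where $|\nabla V|\ge2\rho$, and satisfies $|\nabla\chi|\le C\rho^{-1/\alpha_0}$. The two bounds just proved give $\int|\nabla(\chi z^2)|\le C\rho^{-K}E(z)$ with $K=\max\{1/\alpha_0,p-1\}$. By the Sobolev inequality in $W^{1,1}_0$,
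\[
\int|\nabla V|^pz^2\le C\rho^p\int z^2+C\int\chi z^2\le C\big(\rho^p+\rho^{-K}|\Omega_z|^{1/N}\big)E(z).
\]
Now \eqref{I2} and \eqref{A5}, with $s=|z|/\max V$, yield
\[
\int V^qz^2\le C\big(\delta+\delta^{-k}\rho^p+\delta^{-k}\rho^{-K}|\Omega_z|^{1/N}\big)E(z).
\]
Choose $\rho^{p+K}=(|\Omega_z|/|\Omega|)^{1/N}$ and $\delta^{k+1}=\rho^p$. The bracket is then at most $C\delta$, and $\delta$ is a positive power of $|\Omega_z|/|\Omega|$. Finally $|\Omega_z|\le|\{V<r\}|+r^{-q-1}\nu(\Omega_z)$ and $|\{V<r\}|\le Cr$ for all $r>0$. Hence $|\Omega_z|\le C\nu(\Omega_z)^{1/(q+2)}$, and we conclude by \eqref{I3}.
\end{proof}

\subsection{The spectrum}

Let $H$ be the completion of $\cD$ in the norm $Q^{1/2}$. By (F2), $\|\nabla\zeta\|_{L^1}\le CQ(\zeta)^{1/2}$, and $H$ is a subspace of $W^{1,1}_0(\Omega)$. If $p\le2$ then $H=\cD$. If $p\ge2$ then $\cD=W^{1,p}_0(\Omega)$. In both cases $\cD\subset H^1_0(\Omega)$.

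\begin{lemma}\label{spec}
The map $\zeta\mapsto h=\zeta/V$ is compact from $H$ to $L^2(\nu)$ and has dense range. With $\Lambda_1=(p-1)\lambda$,
\begin{equation}\label{ground}
Q(\zeta)=\Lambda_1\|h\|^2+\int_\Omega V^2A\nabla h\cdot\nabla h\,dx\qquad(\zeta\in H).
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta\in\cD$, then $\zeta/V\in L^2(\Omega)$ by the classical Hardy inequality. It follows that the truncations of $\zeta$ at $\pm kV$ converge to $\zeta$ in $H$ as $k\to\infty$. So the functions of $\cD$ with bounded $h$ are dense in $H$. For them, \eqref{I1} and $A\nabla V=(p-1)a(\nabla V)$ give \eqref{ground}. Also, \eqref{I1}, \eqref{I2} and the Cauchy--Schwarz inequality give
\[
\int h^2\,dx\le CQ(\zeta),\qquad\Big(\int V^q\zeta^2\Big)^2\le CQ(\zeta)\int|\nabla V|^pV^2h^2 .
\]
All three relations extend to $H$ by density.

Let $\zeta_n\rightharpoonup0$ in $H$. Then $h_n$ is bounded in $L^2(\Omega)$ and tends to $0$ in $L^2_{loc}(\Omega\setminus Z)$ by Rellich's theorem. The continuous weight $|\nabla V|^pV^2$ vanishes on $Z\cup\partial\Omega$. Therefore $\int V^q\zeta_n^2\to0$, and $\|h_n\|\to0$ by \eqref{I3}. The range is dense because $C_c^\infty(\Omega\setminus Z)\subset\cD$ and $|Z|=0$.
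\end{proof}

Consequently $L^2(\nu)$ has an orthonormal basis $(\psi_j)$ such that $\varphi_j=V\psi_j\in H$ and
\[
\int A\nabla\varphi_j\cdot\nabla\zeta=\Lambda_j\int V^{q-1}\varphi_j\zeta\quad(\zeta\in H),\qquad\Lambda_1<\Lambda_2\le\Lambda_3\le\dots\to\infty .
\]
Here $\psi_1$ is constant and $\Lambda_1$ is simple. Indeed, if the last term in \eqref{ground} vanishes, then $h\in W^{1,1}_{loc}(\Omega)$ has zero gradient. Since $V\in\cD$, the eigenvalue $\Lambda_2$ is the number in \eqref{gamma}.

Put $\gamma_j=m\Lambda_j-\lambda$. Then $\gamma=\gamma_2>\gamma_1$, where $\gamma_1=1$ in the degenerate case and $\gamma_1=0$ in the quasilinear case. Let $\gamma_+$ be the least $\gamma_j$ larger than $\gamma$. We denote by $P_1$, $P$ and $P_+$ the orthogonal projections on the modes with $\gamma_j<\gamma$, $\gamma_j=\gamma$ and $\gamma_j>\gamma$. The linearized semigroup is defined by $S(\tau)\psi_j=e^{-\gamma_j\tau}\psi_j$.

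\medskip
\noindent\textbf{The interval.} If $N=1$, then $1/A$ and $V^{q-1}$ are integrable, so we have a regular Sturm--Liouville problem. For $\varphi=VV'$, equation \eqref{V} gives
\begin{equation}\label{1D}
A\varphi'=(p-1)|V'|^p-\lambda V^{q+1},\qquad-(A\varphi')'=(p+q+1)\lambda V^{q-1}\varphi .
\end{equation}
Since $\varphi$ vanishes at the endpoints and changes sign once, it is the second eigenfunction. Thus $\Lambda_2=(p+q+1)\lambda$ and $\gamma=m(p+1)\lambda$.

\section{The relative error function}\label{S3}

\subsection{Rescaling and energy identities}

Let $U$ be a separate variables solution. In the degenerate case $U=(t+s)^{-\mu}f$ and we put $\tau=\log(t+s)$. In the quasilinear case $U=ce^{-\lambda_1t}f$ and $\tau=t$. In both cases $w=V(u/U)^m$ solves
\begin{equation}\label{w}
\partial_\tau w^q=\Delta_pw+\lambda w^q\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega .
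\end{equation}
For any solution of \eqref{w} we write
\[
z=w-V,\qquad h=z/V,\qquad\eps(\tau)=\|h(\tau)\|_{L^\infty(\Omega)} .
\]
When $\eps\le1/2$ we have $\|u/U-1\|_\infty\asymp\eps$.

The function $b(\tau)V$ solves \eqref{w} whenever
\begin{equation}\label{ode}
(b^q)'=\lambda(b^q-b^{p-1}).
\end{equation}
Since $q\le p-1$, the quantity $|b-1|$ does not increase. By comparison, $\eps(\tau)$ does not increase once it is less than $1$.

We call $w$ \emph{centred} if $\inf_\Omega h(\tau)\le0\le\sup_\Omega h(\tau)$ for all $\tau$. In that case $\eps\le\osc_\Omega h$.

\begin{lemma}\label{centre}\textbf{(Choice of $U$)}
If $u(t_0)\asymp f$, then $U$ can be chosen so that $w$ is centred for $t\ge t_0$. For this choice $\eps(\tau)\to0$, and $s\ge0$ in the degenerate case.
\end{lemma}

\begin{proof}
The parameters $s$, or $c$, for which $\inf u(t)/U(t)\le1\le\sup u(t)/U(t)$ form a nonempty compact interval. Its endpoints give solutions lying above and below $u$ at time $t$, hence at all later times. So the intervals are nested, and we choose a point in their intersection. The other assertions follow from (F4).
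\end{proof}

Assume from now on that $\eps\le1/2$. For $\varphi\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{weak}
\frac d{d\tau}\int(w^q-V^q)\varphi=-\int F\cdot\nabla\varphi+\lambda\int(w^q-V^q)\varphi ,
\end{equation}
and $w^q-V^q=qV^qh\,(1+O(\eps))$. The \emph{entropy}
\[
\cH=\int_\Omega\int_V^w(r-V)\,qr^{q-1}\,dr\,dx=\frac q2\,(1+O(\eps))\,\|h\|^2
\]
satisfies, by the chain rule,
\begin{equation}\label{entropy}
\cH'=-\int F\cdot\nabla z+\lambda q\,(1+O(\eps))\,\|h\|^2 .
\end{equation}
Since $F\cdot\nabla z\asymp\cE$ by \eqref{A1}, we obtain
\begin{equation}\label{energy}
\int_\tau^{\tau+T}E(z)\le C(1+T)\,\eps(\tau)^2 .
\end{equation}

\subsection{A smoothing effect}

\begin{pro}\label{smooth}\textbf{(From $L^2(\nu)$ to $L^\infty$)}
If $\eps(\tau)\le1/2$ and $0<\sigma\le1$, then
\begin{equation}\label{sm1}
\eps(\tau+\sigma)\le C_\sigma\|h(\tau)\| .
\end{equation}
If $\eps(\tau)\le1/5$, then
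\begin{equation}\label{sm2}
\osc_\Omega h(\tau+1)\le C\|h(\tau)-P_1h(\tau)\| .
\end{equation}
The constants do not depend on the solution.
\end{pro}

\begin{proof}
We take $\tau=0$ and use De Giorgi's iteration in its Faber--Krahn form, as in \cite{Gr}.

\noindent\textbf{1. Truncated entropies.} For $1\le k\le3/2$ let $z_k=(w-kV)_+$ and
\[
I_k=\int_\Omega\int_{kV}^w(r-kV)_+\,qr^{q-1}\,dr\,dx\asymp\|z_k/V\|^2 .
\]
We test with $z_k$ both \eqref{w} and the equation $-\Delta_p(kV)=\lambda k^{p-1}V^q$. As $k^{p-1}\ge k^q$,
\[
I_k'=-\int\big(a(\nabla w)-a(k\nabla V)\big)\cdot\nabla z_k+\lambda\int(w^q-k^{p-1}V^q)z_k\le-cE(z_k)+CI_k .
\]

\noindent\textbf{2. Iteration.} For $0<K\le1/2$ put
\[
k_j=1+K(1-2^{-j}),\qquad\tau_j=\sigma(1-2^{-j}),\qquad Y_j=K^{-2}\sup_{[\tau_j,\sigma]}I_{k_j}.
\]
Step 1 gives $Y_0\le CK^{-2}\|h(0)\|^2$. On $[\tau_j,\sigma]$, Chebyshev's inequality gives $\nu(\{z_{k_{j+1}}\ne0\})\le C4^jY_j$. By Lemma \ref{FK}, on this interval
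\[
I_{k_{j+1}}'\le\big(C-c(4^jY_j)^{-\kappa}\big)I_{k_{j+1}} .
\]
Therefore
\[
Y_{j+1}\le CY_j\exp\big(-c\sigma2^{-j}(4^jY_j)^{-\kappa}\big)\le C\sigma^{-1}2^{(1+2\kappa)j}Y_j^{1+\kappa}.
\]
Thus $Y_j\to0$ if $K\ge C_\sigma\|h(0)\|$, and then $h(\sigma)\le K$. If $C_\sigma\|h(0)\|>1/2$ there is nothing to prove. The lower bound is obtained in the same way from $(kV-w)_+$ with $1/2\le k\le1$, where $k^{p-1}\le k^q$. This proves \eqref{sm1}.

\noindent\textbf{3. Removing the mean.} Let $b$ solve \eqref{ode} with $b(0)=1+P_1h(0)$, so that $4/5\le b\le6/5$. Define
\[
\tilde w(\tilde\tau)=w(\tau)/b(\tau),\qquad\tilde\tau=\int_0^\tau b^{p-1-q} .
\]
By \eqref{ode}, $\tilde w$ again solves \eqref{w}. Its initial relative error is $(h(0)-P_1h(0))/b(0)$, which is at most $1/2$ in modulus. The time $\tau=1$ corresponds to $\tilde\tau\ge\sigma_0:=(4/5)^{p-1}$. So \eqref{sm2} follows from \eqref{sm1} for $\tilde w$ with $\sigma=\sigma_0$.
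\end{proof}

\subsection{Convergence to the linearized flow}

\begin{pro}\label{lin}
Let $w_n$ solve \eqref{w} for $\tau\ge0$. Assume that $0<\eps_n:=\|h_n(0)\|_\infty\to0$ and that $h_n(0)/\eps_n\rightharpoonup g_0$ in $L^2(\nu)$. Put $g(\tau)=S(\tau)g_0$. Then, for $0<\tau_1<\tau_2$:
\begin{itemize}
\item[\rm(i)] $h_n/\eps_n\to g$ in $C([\tau_1,\tau_2];L^2(\nu))$;
\item[\rm(ii)] $\nabla z_n/\eps_n\rightharpoonup\nabla(Vg)$ in $L^1((0,\tau_2)\times\Omega)$;
\item[\rm(iii)] the functions $\cE(\nabla V,\nabla z_n)/\eps_n^2$ are equi-integrable on $(\tau_1,\tau_2)\times\Omega$.
\end{itemize}
\end{pro}

\begin{proof}
We work in $(0,T)\times\Omega$ with $T>\tau_2$. We may pass to subsequences, since all limits will be identified. Put $g_n=h_n/\eps_n$ and $\zeta_n=Vg_n$. Then $|g_n|\le1$, and $\zeta_n$ has a weak limit $\zeta$ in $L^2$.

\noindent\textbf{1. The coefficients.} By \eqref{energy}, together with \eqref{A3} if $p<2$, we have $\nabla z_n\to0$ in $L^p$ and almost everywhere. Hence $B_n=B(\nabla V,\nabla z_n)\to A$ almost everywhere. Vitali's theorem gives
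\begin{equation}\label{coef}
B_n^{-1/2}\to A^{-1/2},\qquad B_n^{1/2}\nabla\varphi\to A^{1/2}\nabla\varphi\quad(\varphi\in\cD)\qquad\text{in }L^2 .
\end{equation}
Indeed, by \eqref{A1}, for $p\ge2$ the squares of these two sequences are bounded by $C|\nabla V|^{2-p}$ and $C(1+|\nabla z_n|+|\nabla\varphi|)^p$ respectively. For $p<2$ they are bounded by $C(1+|\nabla z_n|)^p$ and $C|\nabla V|^{p-2}|\nabla\varphi|^2$.

\noindent\textbf{2. The gradients.} By \eqref{energy}, $\Xi_n=B_n^{1/2}\nabla\zeta_n$ is bounded in $L^2$. Let $\Xi$ be its weak limit. By \eqref{coef}, $\nabla\zeta_n=B_n^{-1/2}\Xi_n\rightharpoonup A^{-1/2}\Xi$ in $L^1$. Thus $\Xi=A^{1/2}\nabla\zeta$. Moreover $\zeta\in L^2(0,T;H)$. For $p<2$ this follows from $\Xi\in L^2$ and the definition of $\cD$. For $p\ge2$ it holds because $Q\le CE$, so that $\zeta_n$ is bounded in $L^2(0,T;H)$.

\noindent\textbf{3. The limit equation.} Divide \eqref{weak} by $\eps_n$ and take $\varphi\in\cD$. The flux term is $\int\Xi_n\cdot B_n^{1/2}\nabla\varphi$, so the right-hand side converges weakly in $L^1(0,T)$. Hence $g_n(\tau)\rightharpoonup\zeta(\tau)/V$ in $L^2(\nu)$, uniformly on $[0,T]$, and
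\[
q\frac d{d\tau}\int V^{q-1}\zeta\varphi=-\int A\nabla\zeta\cdot\nabla\varphi+\lambda q\int V^{q-1}\zeta\varphi,\qquad\zeta(0)=Vg_0 .
\]
By density this holds for $\varphi\in H$. Taking $\varphi=\varphi_j$ we find $\zeta=Vg$, which proves (ii).

\noindent\textbf{4. Strong convergence.} For each $\delta>0$, the compactness of $W^{1,1}_0\subset L^1$ gives
\[
\|\zeta_n-\zeta\|_{L^1(\Omega)}\le\delta\|\nabla(\zeta_n-\zeta)\|_{L^1(\Omega)}+C_\delta\|\zeta_n-\zeta\|_{H^{-N}(\Omega)} .
\]
Integrating in time and using $|g_n|\le1$, we get $g_n\to g$ in $L^2(0,T;L^2(\nu))$. By \eqref{entropy}, the functions $e^{-C\tau}\cH_n(\tau)/\eps_n^2$ are nonincreasing for a suitable $C$. They converge in $L^1(0,T)$ to the continuous function $\frac q2e^{-C\tau}\|g(\tau)\|^2$, hence uniformly on $[\tau_1,\tau_2]$. With the weak convergence of Step 3, this proves (i). Finally, \eqref{entropy} and $q(\gamma_j+\lambda)=\Lambda_j$ give
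\[
\lim_{n}\int_{\tau_1}^{\tau_2}\!\!\int|\Xi_n|^2=\frac q2\big(\|g(\tau_1)\|^2-\|g(\tau_2)\|^2\big)+\lambda q\int_{\tau_1}^{\tau_2}\|g\|^2=\int_{\tau_1}^{\tau_2}Q(\zeta).
\]
So $\Xi_n\to\Xi$ strongly in $L^2((\tau_1,\tau_2)\times\Omega)$, and (iii) follows.
\end{proof}

\begin{cor}\label{step}
There is a constant $C_0$ with the following property. Given $T\ge2$ and $\delta>0$, there is $\eps_0>0$ such that every centred solution with $\eps(\tau)\le\eps_0$ satisfies
\begin{align}
\|h(\tau+s)-S(s)h(\tau)\|&\le\delta\,\eps(\tau)\qquad(1\le s\le T),\label{st1}\\
\eps(\tau+T)&\le C_0\big(e^{-\gamma T}\|Ph(\tau)\|+e^{-\gamma_+T}\eps(\tau)\big).\label{st2}
\end{align}
\end{cor}

\begin{proof}
A sequence of counterexamples to \eqref{st1} would contradict Proposition \ref{lin}(i), because $S(1)$ is compact and $S(s-1)$ is a contraction. For \eqref{st2} we may assume $\delta\le e^{-\gamma_+T}$. Since $w$ is centred, \eqref{sm2} gives $\eps(\tau+T)\le C\|(P+P_+)h(\tau+T-1)\|$. Now apply \eqref{st1} with $s=T-1$.
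\end{proof}

\section{Rate of convergence. Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

We choose $U$ by Lemma \ref{centre}, so that $w$ is centred and $\eps(\tau)\to0$. Three things remain to be proved.

\noindent\textbf{1. Upper bound.} $\eps(\tau)=O(e^{-\gamma'\tau})$ for all $\gamma'<\gamma$.

\noindent\textbf{2. Endpoint.} $\eps(\tau)=O(e^{-\gamma\tau})$ if $p\ge2$ or $N=1$.

\noindent\textbf{3. Optimality.} $\eps(\tau)=e^{-(\gamma+o(1))\tau}$ for some data.

The uniqueness of $c_*$ is clear. That of $s_*$ follows from $\gamma>1$, since different time shifts produce a relative difference of exact order $t^{-1}$.

\subsection{The upper bound and the first mode}

\begin{pro}\label{upper}
As $\tau\to\infty$, we have $\eps(\tau)=O(e^{-\gamma'\tau})$ for all $\gamma'<\gamma$, and
\begin{equation}\label{first}
\|P_1h(\tau)\|=O(e^{-3\gamma\tau/2}).
\end{equation}
\end{pro}

\begin{proof}
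By \eqref{st2}, for each $T\ge2$ we have $\eps(\tau+T)\le C_1e^{-\gamma T}\eps(\tau)$ for large $\tau$, with $C_1$ independent of $T$. Choose $T$ with $C_1e^{-\gamma T}\le e^{-\gamma'T}$, iterate, and use the monotonicity of $\eps$. This gives the first assertion.

Let $y=\int(w^q-V^q)V=q\int h\,d\nu+O(\eps^2)$. We take $\varphi=V$ in \eqref{weak} and write $F=A\nabla z+\cR$. Since $\int A\nabla z\cdot\nabla V=\Lambda_1\int h\,d\nu$, inequality \eqref{A2} gives
\[
|y'+\gamma_1y|\le C\big(\eps^2+E(z)\big).
\]
The first assertion shows that $e^{\gamma_1\tau}y\to0$. We integrate from $\tau$ to $\infty$ and use \eqref{energy} to get $|y(\tau)|\le C\sum_{j\ge0}e^{\gamma_1j}\eps(\tau+j)^2$. Taking $\gamma'=3\gamma/4$ we obtain \eqref{first}.
\end{proof}

\subsection{The endpoint}

For $p\ge2$ we do not estimate the linearization error by a power of the amplitude. We show instead that its unfavourable part satisfies a Dini condition. This requires only that the eigenfunctions have finite energy.

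\begin{pro}
If $p\ge2$, then $\eps(\tau)=O(e^{-\gamma\tau})$.
\end{pro}

\begin{proof}
\noindent\textbf{1. A Dini modulus.} Let $\vartheta<1$ be the constant in \eqref{A6}. Fix $n$ with $(1-\vartheta)\Lambda_{n+1}\ge\Lambda_2$. Put $G=(\sum_{j\le n}|\nabla\varphi_j|^2)^{1/2}$ and
\[
\Theta(r)=r^{-2}\int_\Omega|\nabla V|^p\min\Big\{1,\frac{r^3G^3}{|\nabla V|^3}\Big\}\,dx .
\]
The function $|\nabla V|^{p-2}G^2$ is integrable. By dominated convergence and Fubini's theorem,
\begin{equation}\label{dini}
\lim_{r\to0}\Theta(r)=0,\qquad\int_0^\infty\Theta(r)\,\frac{dr}r=\frac32\int_\Omega|\nabla V|^{p-2}G^2\,dx<\infty .
\end{equation}
Also, $r^2\Theta(r)$ is nondecreasing.

\noindent\textbf{2. A nonlinear spectral gap.} For almost every $\tau$ we have $z\in\cD$. Write $h=\sum c_j\psi_j$ and $z_0=\sum_{j\le n}c_j\varphi_j$, so that $|\nabla z_0|\le\|h\|G$. By the choice of $n$,
\[
Q(z)-\vartheta Q(z-z_0)=\sum_{j\le n}\Lambda_jc_j^2+(1-\vartheta)\sum_{j>n}\Lambda_jc_j^2\ge\Lambda_2\big(\|h\|^2-c_1^2\big).
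\]
We integrate \eqref{A6} with $\eta_0=\nabla z_0$ and use \eqref{first}. The result is
\[
\int F\cdot\nabla z\ge\Lambda_2\|h\|^2-C\|h\|^2\Theta(\|h\|)-Ce^{-3\gamma\tau}.
\]

\noindent\textbf{3. Integration.} Let $Y=(2\cH/q)^{1/2}=(1+O(\eps))\|h\|$. Take $\tau_1$ large and consider the open set of times $\tau>\tau_1$ at which $Y>e^{-\gamma\tau}$. On this set \eqref{entropy}, Step 2 and Proposition \ref{upper} give
\begin{equation}\label{logY}
\frac{Y'}Y\le-\gamma+Ce^{-\gamma\tau/2}+C\,\Theta(2Y)\le-\frac\gamma2 .
\end{equation}
On any component $(\tau',\tau'')$ of the set, the second inequality implies
\[
\int_{\tau'}^{\tau''}\Theta(2Y)\,d\tau\le\frac2\gamma\int_{\tau'}^{\tau''}\Theta(2Y)\,\frac{-Y'}Y\,d\tau\le\frac2\gamma\int_0^\infty\Theta(r)\,\frac{dr}r .
\]
By \eqref{dini}, the first inequality in \eqref{logY} then gives $e^{\gamma\tau}Y(\tau)\le Ce^{\gamma\tau'}Y(\tau')$ on $(\tau',\tau'')$, with $C$ independent of the component. Either $\tau'=\tau_1$ or $e^{\gamma\tau'}Y(\tau')=1$. Hence $e^{\gamma\tau}Y$ is bounded, and we conclude by \eqref{sm1}.
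\end{proof}

\begin{pro}
If $N=1$ and $p<2$, then $\eps(\tau)=O(e^{-\gamma\tau})$.
\end{pro}

\begin{proof}
Let $\varphi=VV'$ and $y=\int(w^q-V^q)\varphi$. By \eqref{1D}, $|\varphi'|\le C|V'|^{2-p}$. Therefore \eqref{weak}, \eqref{1D} and \eqref{A3} give
\[
|y'+\gamma y|\le C\big(\eps^2+E(z)^{1/p}\big).
\]
By \eqref{energy}, the integral of the right-hand side over $(\tau,\tau+1)$ is at most $C\eps(\tau)^{2/p}$. As $2/p>1$, Proposition \ref{upper} shows that $e^{\gamma\tau}y$ is bounded. So $\|Ph\|=O(e^{-\gamma\tau})$. Choose $T$ in \eqref{st2} with $C_0e^{-\gamma_+T}\le\frac12e^{-\gamma T}$. Then $e^{\gamma(\tau+T)}\eps(\tau+T)\le C+\frac12e^{\gamma\tau}\eps(\tau)$ for large $\tau$, and the claim follows.
\end{proof}

\subsection{Optimality of the exponent}

\begin{pro}\label{optimal}
There are data $u_0\asymp f$ for which, as $\tau\to\infty$,
\[
\eps(\tau)=e^{-(\gamma+o(1))\tau},\quad\ \|Ph(\tau)\|\asymp\eps(\tau)\asymp\eps(\tau+1),\quad\ \|h(\tau)-Ph(\tau)\|=o(\eps(\tau)).
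\]
\end{pro}

\begin{proof}
\noindent\textbf{1. The data.} Fix $\psi\in C_c^\infty(\Omega)$ with $P\psi\ne0$, and let $u_0=(1+\delta_0\psi)^qf$ with $\delta_0>0$ small. Apply Lemma \ref{centre} with $t_0=0$, and translate $\tau$ so that it starts at $0$. Then $h(0)=(1+\delta_0\psi)/k-1$ for some $k$ in the range of $1+\delta_0\psi$. Hence $0<\eps(0)\le C\delta_0$, and the inequality
\begin{equation}\label{cone}
\|Ph(\tau)\|\ge\kappa_0\,\eps(\tau)>0,\qquad\kappa_0=\min\Big\{\frac{\|P\psi\|}{\osc\psi},\frac1{4C_0}\Big\},
\end{equation}
holds at $\tau=0$.

\noindent\textbf{2. Invariance.} Choose $T\ge2$ with $e^{-\gamma_+T}\le\kappa_0e^{-\gamma T}$. Apply Corollary \ref{step} with $\delta=\frac12\kappa_0e^{-\gamma T}$, and take $\delta_0$ so small that $\eps(0)\le\eps_0$. If \eqref{cone} holds at $\tau$, then
\[
\|Ph(\tau+T)\|\ge\tfrac12e^{-\gamma T}\|Ph(\tau)\|,\qquad\eps(\tau+T)\le2C_0e^{-\gamma T}\|Ph(\tau)\| .
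\]
So \eqref{cone} holds at $\tau+T$, and by induction at every multiple of $T$.

\noindent\textbf{3. Conclusion.} Since $\eps\to0$, \eqref{st1} gives $\|h(\tau+s)-S(s)h(\tau)\|=o(\eps(\tau))$, locally uniformly in $s\ge1$. Taking $\tau=jT$ and $1\le s\le T+1$, we see that $\|Ph\|\asymp\eps$ for all large times. It follows that $\|Ph(\tau+s)\|/\|Ph(\tau)\|\to e^{-\gamma s}$ for each $s\ge1$. This proves the first two assertions. It also gives
\[
\limsup_{\tau\to\infty}\frac{\|P_+h(\tau+s)\|}{\eps(\tau+s)}\le Ce^{-(\gamma_+-\gamma)s},
\]
with $C$ independent of $s$. Thus $\|P_+h\|=o(\eps)$, while $\|P_1h\|=o(\eps)$ by \eqref{first}.
\end{proof}

This completes the proof of Theorems \ref{T1} and \ref{T2}.

\section{Study of an annulus. Proof of Theorem \ref{T3}}\label{S5}

Let $p=3/2$, $N\ge2$ and $\Omega=\{R<|x|<R+1\}$, and write $x=r\theta$ with $\theta\in S^{N-1}$. By (F1), $V$ is radial. The function $X=a(V')$ satisfies
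\begin{equation}\label{X}
(r^{N-1}X)'=-\lambda r^{N-1}V^q,\qquad V'=|X|X .
\end{equation}
It has exactly one zero $r_0$. With $\sigma=r-r_0$ and $M=V(r_0)$ we have
\[
|X|=\lambda M^q|\sigma|\,(1+O(\sigma)),\qquad Q(\zeta)=\int_\Omega\frac1{|X|}\Big(\frac12\zeta_r^2+\frac{|\nabla_\theta\zeta|^2}{r^2}\Big)dx .
\]
The weight $1/|X|$ just fails to be integrable, so functions of $H$ are constant on the sphere $r=r_0$. For a perturbation of size $\eps$, the nonlinearity cuts this weight off at $|\sigma|\sim\eps^{1/2}$. The constraint is then enforced only up to a relative error of order $1/\log(1/\eps)$. We will prove that this slows down the decay.

\subsection{The second eigenspace}

On functions $g(r)$ times a normalized spherical harmonic of degree $\ell$, the form $Q$ and the squared weighted norm become
\[
Q_\ell(g)=\int\Big(\frac12g'^2+\frac{\ell(\ell+N-2)}{r^2}g^2\Big)\frac{r^{N-1}}{|X|}\,dr,\qquad\int V^{q-1}g^2r^{N-1}dr .
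\]
Here $g\in H^1_0(R,R+1)$ and $Q_\ell(g)<\infty$. For $\ell\ge1$ this forces $g(r_0)=0$, so the problem splits between $(R,r_0)$ and $(r_0,R+1)$. Let $\Lambda^{in}$ and $\Lambda^{out}$ be the lowest eigenvalues for $\ell=1$ on these two intervals. Let $\Lambda^{rad}$ be the second eigenvalue for $\ell=0$.

\begin{lemma}\label{annulus}
For large $R$, the eigenspace of $\Lambda_2$ is spanned by $g(r)\theta_1,\dots,g(r)\theta_N$, where $g=0$ on $[R,r_0]$ and $g>0$ on $(r_0,R+1)$. On the latter interval the flux $\Phi=r^{N-1}g'/(2|X|)$ is bounded, and $\Phi=J+O(\sigma)$ with $J>0$.
\end{lemma}

\begin{proof}
In Steps 1--3 the constants do not depend on $R\ge1$. Put $\Lambda_*=(q+\frac52)\lambda$.

\noindent\textbf{1. Size of the profile.} Let $d_\pm$ be the lengths of the two intervals. On each of them $r^{N-1}|X|$ increases with $|\sigma|$. Hence the variation of $V$ over the half next to $r_0$ is at most $C$ times its variation over the other half. So $V\asymp M$ for $|\sigma|\le d_\pm/2$, and \eqref{X} gives $|X|\asymp\lambda M^q|\sigma|$ everywhere. Integrating $|V'|=X^2$, we get $M\asymp\lambda^2M^{2q}d_\pm^3$. Consequently $d_+\asymp d_-\asymp1$ and $|V'|\asymp M\sigma^2$.

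\noindent\textbf{2. Upper bound for $\Lambda^{out}$.} For $g_0=VV'$ we have $g_0'/(2|X|)=\frac12|X|^3+VX'$. Differentiating and using \eqref{X},
\[
-r^{1-N}\Big(\frac{r^{N-1}g_0'}{2|X|}\Big)'+\frac{N-1}{r^2|X|}\,g_0=\Lambda_*V^{q-1}g_0+\frac{2(N-1)}r|X|^3 .
\]
Multiply by $r^{N-1}g_0$ and integrate over $(r_0,R+1)$, where $g_0<0$. By Step 1,
\[
\Lambda^{out}\le\Lambda_*-2(N-1)\frac{\int_{r_0}^{R+1}|X|VV'^2r^{N-2}dr}{\int_{r_0}^{R+1}V^{q+1}V'^2r^{N-1}dr}\le\Lambda_*-\frac{c\lambda}R .
\]

\noindent\textbf{3. Lower bound for $\Lambda^{rad}$.} Put $W_0=r^{N-1}V^{q+1}$ and $W_1=r^{N-1}V^2/(2|X|)$. For $\psi\in L^2(W_0\,dr)$ with $\int W_0\psi=0$, let $Y(r)=\int_R^rW_0\psi$. We claim that
\begin{equation}\label{dual}
(q+2)\lambda\int\frac{Y^2}{W_1}\le(1+CR^{-2})\int W_0\psi^2 .
\end{equation}
By density and Fatou's lemma we may assume that $\psi$, and hence $Y$, has compact support. Let $Y_0=r^kV^{q+2}$ with $k=3(q+2)(N-1)/(q+3)$. By \eqref{X}, $V''+2(N-1)V'/r=-2\lambda|X|V^q$, and therefore
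\[
-\Big(\frac{Y_0'}{W_0}\Big)'=\Big(\frac{(q+2)\lambda}{W_1}-\frac{k(k-N)}{r^2W_0}\Big)Y_0 .
\]
We test with $Y^2/Y_0$ and use $Y_0'\,(Y^2/Y_0)'\le Y'^2$. This gives
\[
(q+2)\lambda\int\frac{Y^2}{W_1}\le\int W_0\psi^2+\frac C{R^2}\int\frac{Y^2}{W_0}.
\]
Since $V$ is monotone on each side of $r_0$, the Cauchy--Schwarz inequality, applied from the endpoint on the same side as $r$, gives $Y(r)^2\le CW_0(r)\int W_0\psi^2$. This proves \eqref{dual}.

Now let $V\psi$ be a second radial eigenfunction. Then $Y\psi\to0$ at both endpoints, because $|Y|\le CV^{1+q/2}$ and $V\psi$ is bounded, with constants that may here depend on $R$. Hence
\[
\int W_0\psi^2=-\int Y\psi'\le\Big(\int W_1\psi'^2\Big)^{1/2}\Big(\int\frac{Y^2}{W_1}\Big)^{1/2}.
\]
Together with \eqref{ground} and \eqref{dual}, this yields
\[
\Lambda^{rad}\ge\frac\lambda2+\frac{(q+2)\lambda}{1+CR^{-2}}\ge\Lambda_*-\frac{C\lambda}{R^2}.
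\]

\noindent\textbf{4. The eigenspace.} Fix $R$ so large that $\Lambda^{out}<\Lambda^{rad}$. The minimizers for $\Lambda^{in}$ and $\Lambda^{out}$ have disjoint supports and $Q_0\le Q_1$. The min-max principle gives $\Lambda^{rad}\le\max\{\Lambda^{in},\Lambda^{out}\}$, so $\Lambda^{in}>\Lambda^{out}$. The degrees $\ell\ge2$ also give eigenvalues larger than $\Lambda^{out}$. Thus $\Lambda_2=\Lambda^{out}$. If $g$ is a minimizer, so is $|g|$, and by uniqueness for the ODE it has no zero in $(r_0,R+1)$. Hence the minimizer is unique up to a factor, and we take it positive.

\noindent\textbf{5. The flux.} On $(r_0,R+1)$,
\begin{equation}\label{Phi}
\Phi'=(N-1)r^{N-3}g/|X|-\Lambda_2r^{N-1}V^{q-1}g .
\end{equation}
From $Q_1(g)<\infty$ and the Cauchy--Schwarz inequality we get $g\le C\sigma$. So $\Phi'$ is integrable, and bounded near $r_0$. Let $J=\Phi(r_0+)$. Then $J\ge0$, since $g>0$. We also have $g(r)\le C\sigma^2\sup_{(r_0,r)}|\Phi|$. If $J=0$, then \eqref{Phi} would give $\sup_{(r_0,r)}|\Phi|\le C\sigma^2\sup_{(r_0,r)}|\Phi|$ for small $\sigma$, and $g$ would vanish near $r_0$. Therefore $J>0$.
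\end{proof}

\subsection{The correction to the rate}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the solution of Proposition \ref{optimal}. Normalize $g$ by $\int_\Omega V^{q-1}g^2\theta_1^2\,dx=1$ and put
\[
y(\tau)=\int_\Omega(w^q-V^q)\,g(r)\,\theta\,dx\in\R^N .
\]
Up to an error $O(\eps^2)$, the vector $y/q$ consists of the coordinates of $Ph$. Hence $|y|\asymp\eps$. For large integers $n$ let $\eps_n=\eps(n)$ and
\[
\hat z_n(r)=\int_0^1\int_{S^{N-1}}e^{\gamma s}z(n+s,r\theta)\,\theta\,d\theta\,ds .
\]
Double integrals below are taken over $(n,n+1)\times\Omega$, with the indicated restrictions. By \eqref{energy}, $\iint\cE\le C\eps_n^2$.

\noindent\textbf{1. Evolution of $y$.} We take $\varphi=g\theta_i$ in \eqref{weak} and write $F=A\nabla z+\cR$. Integration by parts on the sphere and in $r$, using \eqref{Phi}, gives
\[
\int_\Omega A\nabla z\cdot\nabla(g\theta_i)=\Lambda_2\int_\Omega V^{q-1}z\,g\theta_i-J\int_{S^{N-1}}z(r_0\theta)\,\theta_i\,d\theta .
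\]
By Lemma \ref{annulus}, $|\nabla(g\theta_i)|\le C|X|=C|\nabla V|^{2-p}$. By \eqref{A3}, the term containing $\cR$ is therefore at most $CE(z)^{2/3}$. Multiplying by $e^{\gamma(\tau-n)}$ and integrating over $(n,n+1)$, we obtain
\begin{equation}\label{rec}
e^\gamma y(n+1)=y(n)+J\hat z_n(r_0)+O(\eps_n^{4/3}).
\end{equation}
Steps 2 and 3 will show that, for some $c_0>0$,
\begin{equation}\label{trace}
\log(1/\eps_n)\,\hat z_n(r_0)=c_0\,y(n)+o(\eps_n).
\end{equation}

\noindent\textbf{2. The equation near the critical sphere.} It suffices to prove \eqref{trace} along subsequences for which $y(n)/(q\eps_n)$ has a limit $v\in\R^N$. By Proposition \ref{optimal}, $h(n)/\eps_n\to g\,(v\cdot\theta)/V$ in $L^2(\nu)$. Proposition \ref{lin}(ii) then gives
\begin{equation}\label{wl}
\hat z_n'/\eps_n\rightharpoonup c_N\,g'\,v\quad\text{in }L^1(R,R+1),\qquad c_N=|S^{N-1}|/N .
\end{equation}
Recall that $\eps_{n-1}\asymp\eps_n$. By Proposition \ref{lin}(iii), applied from time $n-1$, the integral of $\cE$ over any set whose measure tends to zero is $o(\eps_n^2)$. Put $\rho=\eps_n^{1/2}$. By \eqref{A3}, \eqref{A2} and $|\nabla V|\asymp\sigma^2$,
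\begin{align*}
\iint_{|\sigma|<\rho}|F|&\le C\rho^{2/3}\Big(\iint_{|\sigma|<\rho}\cE\Big)^{1/3}=o(\eps_n),\\
\iint_{|\sigma|>\rho}|\cR|&\le C\rho^{-2}\iint_{|\sigma|<\sqrt\rho}\cE+C\rho^{-1}\eps_n^2=o(\eps_n).
\end{align*}
Fix a small $\delta>0$. Let $\chi(r)$ equal $1$ for $|\sigma|\le\delta$, vanish for $|\sigma|\ge2\delta$, and be affine in between. We take $\varphi=\chi\theta_i$ in \eqref{weak}, multiply by $e^{\gamma(\tau-n)}$ and integrate over $(n,n+1)$. The terms without $F$ are $O(\delta\eps_n)$. The last two estimates then give
\begin{equation}\label{balance}
\int\frac{r^{N-1}}{2|X|}\,\chi'\hat z_n'\,dr+(N-1)\int_{|\sigma|>\rho}\frac{r^{N-3}}{|X|}\,\chi\,\hat z_n\,dr=O(\delta\eps_n)+o(\eps_n).
\end{equation}
Here and below $o(\cdot)$ refers to $n\to\infty$ with $\delta$ fixed, and the constant in $O(\delta\eps_n)$ does not depend on $\delta$.

\noindent\textbf{3. The trace.} By \eqref{wl} and Lemma \ref{annulus}, the first integral in \eqref{balance} equals $-c_NJv\,\eps_n+O(\delta\eps_n)+o(\eps_n)$. By \eqref{A3}, $|\nabla z|\le C(|\sigma|^{1/2}\cE^{1/2}+\cE^{2/3})$. H\"older's inequality gives, for $|\sigma|\ge\rho$,
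\[
|\hat z_n(r)-\hat z_n(r_0)|\le C\big(|\sigma|\eps_n+|\sigma|^{1/3}\eps_n^{4/3}\big)\le C|\sigma|\eps_n .
\]
So we may replace $\hat z_n(r)$ by $\hat z_n(r_0)$ in the second integral, at a cost $O(\delta\eps_n)$. Moreover
\[
(N-1)\int_{|\sigma|>\rho}\frac{r^{N-3}}{|X|}\,\chi\,dr=(c_1+o(1))\log\frac1{\eps_n},\qquad c_1=\frac{(N-1)r_0^{N-3}}{\lambda M^q}.
\]
Letting $n\to\infty$ and then $\delta\to0$ in \eqref{balance}, we obtain \eqref{trace} with $c_0=c_NJ/(qc_1)$.

\noindent\textbf{4. Conclusion.} We have $\log(1/\eps_n)=(\gamma+o(1))n$ and $|y(n)|\asymp\eps_n$. Thus \eqref{rec} and \eqref{trace} give
\[
\frac{e^\gamma|y(n+1)|}{|y(n)|}=1+\frac{\beta+o(1)}n,\qquad\beta=\frac{Jc_0}\gamma>0 .
\]
Taking products, $\eps_n=n^{\beta+o(1)}e^{-\gamma n}$. Since $\eps$ is monotone, $\eps(\tau)=\tau^{\beta+o(1)}e^{-\gamma\tau}$. In the original time variable this is the assertion of the theorem.
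\end{proof}

\section{Appendix}

We use the notation $\cE,B,F,\cR$ of Section \ref{S2}. All constants depend only on $p$.

\begin{lemma}\textbf{(Vector inequalities)}
Let $\xi\ne0$. The matrix $B$ is symmetric, and
\begin{gather}
c(|\xi|+|\eta|)^{p-2}I\le B\le C(|\xi|+|\eta|)^{p-2}I,\label{A1}\\
|\xi|\,|\cR|\le C\cE .\label{A2}
\end{gather}
If $p<2$, then
\begin{equation}\label{A3}
|\xi|^{2-p}|\cR|\le C\cE^{\frac1p},\qquad|F|^{\frac p{p-1}}\le C\cE,\qquad|\eta|\le C\big(|\xi|^{\frac{2-p}2}\cE^{\frac12}+\cE^{\frac1p}\big).
\end{equation}
For all $p>1$, $0\le s\le1$ and $0<\delta\le1$, with $k=\max\{1,1/(p-1)\}$,
\begin{align}
s|\xi|^{p-1}|\eta|&\le\tfrac14s^2|\xi|^p+C\cE,\label{A4}\\
s|\xi|^{p-1}|\eta|&\le\delta\cE+C\delta^{-k}s^2|\xi|^p.\label{A5}
\end{align}
\end{lemma}

\begin{proof}
The eigenvalues of $Da(\xi)$ are comparable to $|\xi|^{p-2}$. So \eqref{A1} is the standard estimate $\int_0^1|\xi+s\eta|^{p-2}ds\asymp(|\xi|+|\eta|)^{p-2}$. For the other inequalities we may take $|\xi|=1$ by homogeneity. Put $t=|\eta|$.

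If $t\le1/2$, then $\cE\asymp t^2$, $|F|\le Ct$ and $|\cR|\le Ct^2$. This gives \eqref{A2} and \eqref{A3}. Young's inequality gives \eqref{A4} and \eqref{A5}.

If $t\ge1/2$, then $\cE\asymp t^p$, $|F|\le Ct^{p-1}$ and $|\cR|\le C(t+t^{p-1})$. This gives \eqref{A2}, \eqref{A3} and \eqref{A4}. For $p\ge2$, \eqref{A5} follows from $\cE\ge t^2$. For $p<2$ it follows from $st\le\delta\cE+C\delta^{-1/(p-1)}s^{p/(p-1)}$ and $s^{p/(p-1)}\le s^2$.
\end{proof}

\begin{lemma}\textbf{(One-sided expansion)}
Let $p\ge2$ and $|\eta|_\xi^2=Da(\xi)\eta\cdot\eta$. There are $\vartheta\in(0,1)$ and $C$ such that, for $\xi\ne0$ and all $\eta,\eta_0\in\R^N$,
\begin{equation}\label{A6}
F\cdot\eta\ge|\eta|_\xi^2-\vartheta\,|\eta-\eta_0|_\xi^2-C|\xi|^p\min\Big\{1,\frac{|\eta_0|^3}{|\xi|^3}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $|\xi|=1$ and put $d(\eta)=|\eta|_\xi^2-F\cdot\eta$. If $p=2$ then $d=0$, so let $p>2$. By \eqref{A1}, $d(\eta)\le(1-c)|\eta|_\xi^2$ for some $c\in(0,1)$. Also $d$ is continuous, is $O(|\eta|^3)$ at the origin, and is negative for large $|\eta|$. Hence $d(\eta)\le C\min\{1,|\eta|^3\}$.

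Put $\vartheta=1-c/2$ and choose $L>1$ with $\vartheta(1-1/L)^2\ge1-c$. If $|\eta|_\xi\ge L|\eta_0|_\xi$, the first bound gives $d(\eta)\le\vartheta|\eta-\eta_0|_\xi^2$. Otherwise the second gives $d(\eta)\le C\min\{1,|\eta_0|^3\}$.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ For $1<p<2$ and $N\ge2$ we have found the exponent and shown that the endpoint bound can fail. We have not classified the pairs $(p,\Omega)$ for which it holds. Convex domains, and the range $3/2<p<2$, are natural cases to examine.

\noindent$\bullet$ Optimality is proved at the level of the exponent. For $p>2$ we do not know whether every domain admits a solution with $\liminf e^{\gamma\tau}\eps(\tau)>0$.

\noindent$\bullet$ Corollary \ref{step} is obtained by compactness, so the constants in \eqref{rate1} and \eqref{rate2} are not explicit.

\noindent$\bullet$ The fast diffusion range $m(p-1)<1$ is not treated here. In that range the first mode is unstable and the profile need not be unique.

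\noindent\textbf{Keywords.} Doubly nonlinear equation, Trudinger's equation, relative error, sharp rates, linearized $p$-Laplacian.

\noindent\textbf{Mathematics Subject Classification.} 35B40, 35K55, 35K65, 35K92.

\end{document}
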